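\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\psl}{PSL}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\UU}{\mathbb{U}}
\numberwithin{equation}{section}

\title{\bfseries Planes in quasifuchsian manifolds and a question of McMullen, Mohammadi and Oh}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a quasifuchsian manifold with limit set $\Lambda$, and let $P$ be a geodesic plane that meets the interior $M^*$ of the convex core. Suppose a boundary circle $C$ of $P$ meets $\Lambda$ in more than two points. Must $P\cap M^*$ be closed or dense in $M^*$? This question was posed by McMullen, Mohammadi and Oh.

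We show that the answer is no. In every genus, there is a counterexample in each non-Fuchsian manifold within a uniform distance of the Fuchsian locus. We also give explicit counterexamples in which $C\cap\Lambda$ has any prescribed cardinality $n\ge3$, is countably infinite, or has Hausdorff dimension arbitrarily close to $1$.
\end{abstract}

\section{Introduction}
This paper concerns the closures of geodesic planes inside the convex core of a quasifuchsian manifold.

\paragraph{Planes and circles.}
Let $M=\Gamma\backslash\HH^3$ be a convex cocompact hyperbolic 3-manifold, where $\Gamma\subset G=\psl(2,\CC)$ has limit set $\Lambda\subset\hat\CC$. We write $M^*$ for the interior of $\core(M)=\Gamma\backslash\hull(\Lambda)$.

A circle $C\subset\hat\CC$ spans a plane $\hull(C)\subset\HH^3$, whose image $P$ in $M$ is a \emph{geodesic plane}. We call $C$ a \emph{boundary circle} of $P$, and its stabilizer in $\Gamma$ the \emph{fundamental group} of $P$. Set $P^*=P\cap M^*$. Let $\mathcal C^*$ be the open set of circles that \emph{separate} $\Lambda$, in the sense that $\Lambda$ meets both complementary disks. If $\Lambda$ does not lie in a circle, then $P^*\neq\emptyset$ exactly when $C\in\mathcal C^*$.

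We say $P$ is \emph{wild} if $P^*$ is nonempty and is neither closed nor dense in $M^*$.

\paragraph{Planes in quasifuchsian manifolds.}
There are no wild planes when $M$ is closed \cite{Rat,Sha}, or more generally when $M$ is acylindrical \cite{MMO1,MMO2}. The basic cylindrical examples are the \emph{quasifuchsian} manifolds. Here $\Gamma$ is a closed surface group, $\Lambda$ is a Jordan curve, and $\Gamma$ preserves each component $\Omega_\pm$ of $\hat\CC-\Lambda$.

Some quasifuchsian manifolds obtained by bending do contain wild planes \cite[Appx.~A]{MMO1}. The boundary circles in these examples meet $\Lambda$ in just two points. At the other extreme, Benoist and Oh proved the following, building on \cite{MMO2}.

\begin{thm}[{\cite[\S1.5]{BO}}]\label{thm: BO}
Let $\Gamma\subset G$ be geometrically finite and Zariski dense, and let $C\in\mathcal C^*$. If $C\cap\Lambda$ contains a uniformly perfect Cantor set, then $\Gamma C$ is either discrete or dense in the space of circles meeting $\Lambda$.
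\end{thm}

The introduction of \cite{MMO2} ends with an open problem: \emph{if $M$ is quasifuchsian and $|C\cap\Lambda|>2$, is $P^*$ closed or dense in $M^*$?} We give two negative answers.

The first holds on an explicit neighborhood of the Fuchsian locus. A \emph{$K$-quasicircle} is the image of a circle under a $K$-quasiconformal homeomorphism of $\hat\CC$.

\begin{thm}\label{thm: near}
Let $M$ be a quasifuchsian manifold whose limit set is a $\sqrt2$-quasicircle but not a circle. Then $M$ contains a wild plane with $|C\cap\Lambda|\ge3$. Moreover, the orbit $\Gamma C$ is not discrete.
\end{thm}

A $2$-quasiconformal map is a composition of two $\sqrt2$-quasiconformal maps. Hence the theorem applies, in any genus, whenever the two surfaces at infinity of $M$ are distinct points of Teichm\"uller space at distance at most $\frac12\log2$. The examples in \cite{MMO1} depend on a Fuchsian subgroup, which a generic quasifuchsian group does not have. To our knowledge, no open set of manifolds containing wild planes was known before, even with $|C\cap\Lambda|=2$.

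The second answer shows that raising the threshold $2$ in the question does not help.

\begin{thm}\label{thm: large}
Let $n\ge3$ be an integer and let $s<1$. Each of the following occurs for a wild plane $P$ in some quasifuchsian manifold:
\begin{enumerate}[label=\normalfont(\arabic*),topsep=3pt,itemsep=0pt]
\item $|C\cap\Lambda|=n$;
\item $C\cap\Lambda$ is countably infinite;
\item $P$ has nonelementary fundamental group, and $C\cap\Lambda$ contains a uniformly perfect Cantor set of Hausdorff dimension greater than $s$.
\end{enumerate}
In each case $\Gamma C$ is discrete, and $\overline P$ is the union of $P$ and finitely many properly immersed planes with cyclic fundamental group.
\end{thm}

The range $s<1$ is optimal, since $\dim(C\cap\Lambda)<1$ whenever $\Lambda$ is not a circle (see the appendix).

These results also mark the limits of Theorem~\ref{thm: BO}. By Theorem~\ref{thm: near}, its hypothesis cannot be weakened to $|C\cap\Lambda|>2$. By Theorem~\ref{thm: large}(3), ``discrete'' cannot be improved to ``closed in $\mathcal C^*$'' in its conclusion.

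\paragraph{Exotic planes.}
Both constructions start from Zhang's \emph{exotic planes} \cite{Zha}, which are closed in $M^*$ but not in $M$. The quasifuchsian example in that paper is credited there to McMullen. Its boundary circle passes through the two end points of a lift of a closed bending geodesic, and also touches $\Lambda$ at the repelling fixed point of a product of two reflections. Folded into a fundamental polyhedron, the plane bounces between these two mirrors and converges to a cylinder. The rest of the plane is controlled by making it orthogonal to the other faces that it meets. The limiting cylinder only grazes the convex core, so $P^*$ is closed, and the example is consistent with a positive answer to the question.

\paragraph{Geometry of the wild planes.}
For Theorem~\ref{thm: near}, we replace the closed bending geodesic by a recurrent, nonclosed geodesic on $\partial\core(M)$. We rotate a plane about it until the boundary circle first touches $\Lambda$ at a further point. Recurrence keeps the plane from being closed, and convexity keeps it away from part of $\partial\core(M)$.

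For Theorem~\ref{thm: large}, we keep the two mirrors, but arrange that the limiting cylinder cuts through the convex core. This configuration is local. We can therefore repeat it, and can make the plane orthogonal to a long chain of other mirrors at the same time.

\paragraph{Questions.}
Two refinements of the original problem are left open.
\begin{enumerate}[topsep=3pt,itemsep=0pt]
\item Is there a wild plane for which $C\cap\Lambda$ has no isolated points?
\item For each $n$, is there an open set of quasifuchsian manifolds that contain wild planes with $|C\cap\Lambda|\ge n$?
\end{enumerate}

\paragraph{Notes and references.}
Rotating a plane about a \emph{closed} geodesic is used in \cite[\S2]{MMO2} and in the appendix of \cite{Zha}. Planes that lie outside the convex core are classified in \cite{TZ}. Groups generated by reflections in a chain of circles are classical.

We prove Theorem~\ref{thm: near} in Section~\ref{sec: near} and Theorem~\ref{thm: large} in Section~\ref{sec: reflection}. Each proof uses one estimate, and both estimates are carried out in Section~\ref{sec: computations}.

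\section{Examples near the Fuchsian locus}\label{sec: near}
In this section $\Gamma$ is quasifuchsian and $\Lambda$ is not a circle. We first record two standard facts; the second is part of \cite[Prop.~2.4]{MMO2}.

\begin{lm}\label{lm: basic}
\begin{enumerate}[label=\normalfont(\alph*),topsep=0pt,itemsep=0pt]
\item $\Lambda$ contains no circular arc.
\item If $C\in\mathcal C^*$ and $\Gamma C$ is not closed in $\mathcal C^*$, then $P^*$ is not closed in $M^*$.
\end{enumerate}
\end{lm}
\begin{proof}
(a) An open circular arc $\alpha\subset\Lambda$ is open in $\Lambda$, so it contains the repelling fixed point of some $\gamma\in\Gamma$. After shrinking $\alpha$ and taking a power of $\gamma$, we have $\alpha\subset\gamma\alpha$. The increasing arcs $\gamma^k\alpha$ lie on a single circle and cover all but one point of $\Lambda$. This is a contradiction.

(b) Let $C'\in\mathcal C^*$ lie in $\overline{\Gamma C}-\Gamma C$. The plane $\hull(C')$ lies in the closure of $\Gamma\hull(C)$. It meets the interior of $\hull(\Lambda)$ in a nonempty open subset of itself, which cannot be covered by the countably many geodesics $\hull(C')\cap\hull(\gamma C)$.
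\end{proof}

\paragraph{Geodesics on the convex core boundary.}
Let $X$ be the component of $\partial\core(M)$ facing $\Omega_+$, and let $\tilde X\subset\HH^3$ be its preimage. We use the following facts from \cite{EM}. The surface $X$ is closed and embedded, and is hyperbolic in its path metric. It is bent along the support $\mathcal L\ne\emptyset$ of a measured lamination: the leaves of $\mathcal L$ are geodesics of $M$, and $X-\mathcal L$ is totally geodesic. Every point of $\tilde X$ lies on a support plane $\hull(\partial D)$, where $D\subset\Omega_+$ is a round open disk.

Let $\UU\subset\CC$ be the upper half plane, and let $\ell\subset\HH^3$ be the geodesic from $0$ to $\infty$. Let $A\subset G$ be the group of dilations $a_t(z)=e^tz$. Define the set of \emph{support frames} by
\[
\mathcal S=\{g\in G:\ g(\UU)\subset\Omega_+\text{ and }g(0),g(\infty)\in\Lambda\}.
\]
This set is closed, left $\Gamma$-invariant and right $A$-invariant. A complete geodesic of $\HH^3$ contained in $\tilde X$ lies in a support plane. Hence, with either orientation, it is of the form $g\ell$ with $g\in\mathcal S$.

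\begin{lm}\label{lm: minimal}
There is a nonempty compact set $Z\subset\Gamma\backslash\mathcal S$, minimal under $A$, such that the geodesics $g\ell$ with $\Gamma g\in Z$ project to nonclosed geodesics of $M$, whose union $Y$ is a compact proper subset of $X$.
\end{lm}
\begin{proof}
We first find a nonempty compact set $V\subset T^1M$ that is invariant under the geodesic flow, has no closed orbit, and projects into a proper subset of $X$.

The lamination $\mathcal L$ is nowhere dense in $X$ and is a finite union of minimal components. If some component is not a closed geodesic, let $V$ consist of the unit vectors tangent to its leaves.

Otherwise $\mathcal L$ is a multicurve. A component of $X-\mathcal L$ is then the interior of a compact hyperbolic surface with geodesic boundary. The geodesic flow of such a surface has a compact minimal set $V$ that is not a closed orbit \cite{Mor}. A complete geodesic of this surface that meets the boundary is a boundary curve. So the geodesics in $V$ avoid $\mathcal L$, and they are geodesics of $M$.

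In both cases, the points of $\Gamma\backslash\mathcal S$ lying over $V$, under the circle bundle $\Gamma\backslash G\to T^1M$, form a nonempty compact $A$-invariant set. Take $Z$ to be a minimal subset of it.
\end{proof}

From now on, assume that $\Lambda$ is a $\sqrt2$-quasicircle. This hypothesis enters only through the next lemma.

\begin{lm}\label{lm: quadrants}
Let $g\in\mathcal S$. Then one component of $g^{-1}\Lambda-\{0,\infty\}$ lies in the quadrant $\{-\pi/2<\arg z\le0\}$, and the other lies in $\{-\pi\le\arg z<-\pi/2\}$. The negative imaginary axis lies in $g^{-1}\Omega_-$.
\end{lm}
\begin{proof}
Both components lie in the closed lower half plane, and both meet every circle $|z|=r$. By Proposition~\ref{prop: angle}, two points of equal modulus on different components subtend an angle greater than $\pi/2$ at the origin. So neither component meets the negative imaginary axis, and they do not lie in the same quadrant.

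The connected open set $g^{-1}\Omega_-\subset\CC$ has both components in its boundary, so it meets the imaginary axis. It misses $\UU\cup\{0\}$, so it meets the negative imaginary axis. That ray is disjoint from $g^{-1}\Lambda$, and is therefore contained in $g^{-1}\Omega_-$.
\end{proof}

\paragraph{The first contact.}
Consider the set of pairs
\[
\{(\Gamma g,\theta)\in Z\times[0,\pi/2]:\ g(e^{-i\theta})\in\Lambda\}.
\]
It is compact, and it is nonempty by Lemma~\ref{lm: quadrants}. Fix a pair $(\Gamma g,\phi)$ in it with $\phi$ maximal. The same lemma gives $\phi<\pi/2$. Let
\[
L=e^{-i\phi}\RR\cup\{\infty\},\qquad C=g(L),
\]
and let $P$ be the corresponding plane in $M$. The points $g(0)$ and $g(\infty)$ divide $C$ into the two closed arcs
\[
\alpha_-=g\bigl(e^{-i\phi}[0,\infty]\bigr),\qquad \alpha_+=g\bigl(-e^{-i\phi}[0,\infty]\bigr).
\]

\begin{prop}\label{prop: contact}
The circle $C$ separates $\Lambda$, and $|C\cap\Lambda|\ge3$. Moreover, $\alpha_-\subset\overline{\Omega_-}$, and the interior of $\alpha_+$ lies in $g(\UU)\subset\Omega_+$.
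\end{prop}
\begin{proof}
The three points $g(0)$, $g(\infty)$ and $g(e^{-i\phi})$ lie in $C\cap\Lambda$.

For every $t$ we have $\Gamma ga_t\in Z$ and $ga_t(e^{-i\theta})=g(e^{t-i\theta})$. By maximality of $\phi$, the sector $\{-\pi/2\le\arg z<-\phi\}$ is therefore disjoint from $g^{-1}\Lambda$. It contains the negative imaginary axis, so it lies in $g^{-1}\Omega_-$. Thus $\alpha_-\subset\overline{\Omega_-}$.

One component of $g^{-1}\Lambda-\{0,\infty\}$ now lies in $\{-\phi\le\arg z\le0\}$. By Lemma~\ref{lm: basic}(a), it contains a point with $\arg z>-\phi$. In particular $\phi>0$, which gives the claim about $\alpha_+$. The other component lies in $\{-\pi\le\arg z<-\pi/2\}$, on the opposite side of $L$ from this point. So $C$ separates $\Lambda$.
\end{proof}

\begin{prop}\label{prop: not closed}
The orbit $\Gamma C$ is not discrete, and $P^*$ is not closed in $M^*$.
\end{prop}
\begin{proof}
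Since $Z$ is minimal, there are $t_k\to\infty$ and $\gamma_k\in\Gamma$ with $\gamma_kga_{t_k}\to g$. Note that $\gamma_k\ne1$ for large $k$. As $A$ preserves $L$, we have $\gamma_kC\to C$.

Suppose some $\gamma\in\Gamma-\{1\}$ preserves $C$. Then it preserves $C\cap\Omega_+$, which is the interior of $\alpha_+$. Hence it preserves $g\ell$, and $g\ell$ projects to a closed geodesic, contrary to Lemma~\ref{lm: minimal}.

Therefore $\gamma_kC\ne C$ for large $k$, and $\Gamma C$ has no isolated points. Its closure in the locally compact space $\mathcal C^*$ is then uncountable. So $\Gamma C$ is not closed in $\mathcal C^*$, and Lemma~\ref{lm: basic}(b) applies.
\end{proof}

\begin{prop}\label{prop: not dense}
The plane $P^*$ is not dense in $M^*$.
\end{prop}
\begin{proof}
The half plane $\hull(\alpha_+)$ lies in the closed half space over $g(\overline\UU)$, so it misses the interior of $\hull(\Lambda)$. Thus the preimage of $P^*$ in $\HH^3$ is contained in $\Gamma\hull(\alpha_-)$.

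Let $\tilde Y$ be the preimage of $Y$, and choose $y\in\tilde X-\tilde Y$. Every neighborhood of $y$ meets the interior of $\hull(\Lambda)$. So it suffices to show that $y$ is not in the closure of $\Gamma\hull(\alpha_-)$.

Suppose to the contrary that $y_k\in\hull(\gamma_k\alpha_-)$ and $y_k\to y$, where $\gamma_k\in\Gamma$. Choose $h_k\to1$ in $G$ with $h_ky_k=y$, and work in the ball model centered at $y$. Then $h_k\gamma_k\alpha_-$ is an arc of a great circle, and the half plane that it spans contains $y$. The distance from $y$ to the geodesic bounding this half plane is
\[
d(y_k,\gamma_kg\ell)\ge d(y_k,\tilde Y),
\]
which is bounded below for large $k$. Hence these arcs have length at least $\pi+\epsilon$, for some fixed $\epsilon>0$. A subsequence converges to an arc $\alpha$ of a great circle, possibly the whole circle, of length greater than $\pi$. Since $\gamma_k\alpha_-\subset\overline{\Omega_-}$ and $h_k\to1$, we have $\alpha\subset\overline{\Omega_-}$.

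A support plane at $y$ gives an open hemisphere $D\subset\Omega_+$, which must be disjoint from $\alpha$. But every great circle other than $\partial D$ meets $D$ in an open arc of length $\pi$. It follows that $\alpha\subset\partial D$, and so $\alpha\subset\overline{\Omega_+}\cap\overline{\Omega_-}=\Lambda$. This contradicts Lemma~\ref{lm: basic}(a).
\end{proof}

Propositions~\ref{prop: contact}, \ref{prop: not closed} and \ref{prop: not dense} together prove Theorem~\ref{thm: near}.

\section{Reflection group examples}\label{sec: reflection}
In this section we fix the circle $C=\RR\cup\{\infty\}$ and build the group around it.

\paragraph{Necklaces.}
A \emph{necklace} is a cyclic sequence of round open disks $D_1,\dots,D_N\subset\CC$, with $N\ge6$ even, such that consecutive disks have orthogonal boundaries and nonconsecutive disks have disjoint closures. Let $\sigma_j$ be the reflection in $\partial D_j$, and let $H_j\subset\HH^3$ be the open half space over $D_j$. Set
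\[
W=\langle\sigma_1,\dots,\sigma_N\rangle,\qquad Q=\HH^3-\bigcup_jH_j.
\]
By Poincar\'e's theorem (see \cite{Vin}), $W$ is discrete, the translates of $Q$ form a locally finite tiling of $\HH^3$, and the defining relations of $W$ are $\sigma_j^2=(\sigma_j\sigma_{j+1})^2=1$.

A point of $\hat\CC-\bigcup D_j$ lies on at most two of the circles $\partial D_j$, and any two such are consecutive. So it has a neighborhood covered by the closures of at most four tiles. Hence the limit set $\Lambda$ of $W$ satisfies
\begin{equation}\label{eq: cover}
\Lambda\subset D_1\cup\dots\cup D_N.
\end{equation}
In particular $Q\cap\hull(\Lambda)$ is compact, and $W$ is convex cocompact.

Let $\Gamma$ be the kernel of the homomorphism $W\to(\mathbb Z/2)^2$ that sends $\sigma_j$ to $(1,0)$ for odd $j$ and to $(0,1)$ for even $j$. It consists of words of even length, so $\Gamma\subset G$. As an abstract group, $W$ is the reflection group of a right-angled $N$-gon in $\HH^2$, and there $\Gamma$ acts freely and preserves orientation. Thus $\Gamma$ is a convex cocompact, closed orientable surface group. That is, $M=\Gamma\backslash\HH^3$ is quasifuchsian, with limit set $\Lambda$.

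We can follow the orbit of a circle by folding its plane into $Q$. Call a family $\mathcal F$ of circles \emph{stable} if
\[
F\in\mathcal F\ \text{ and }\ F\cap D_j\ne\emptyset\quad\Longrightarrow\quad\sigma_jF\in\mathcal F.
\]

\begin{lm}\label{lm: fold}
Let $\mathcal F$ be stable and let $F\in\mathcal F$. Then every accumulation point of $WF$ in the space of circles is a $W$-translate of an accumulation point of $\mathcal F$.
\end{lm}
\begin{proof}
Suppose distinct circles $F_k\in WF$ converge to a circle $F_\infty$. Choose a convergent sequence of points $p_k\in\hull(F_k)$, and a point $q$ in the interior of $Q$. Among all $w\in W$ with $wF_k\in\mathcal F$, let $w_k$ minimize $d(q,wp_k)$.

If $w_kp_k\in H_j$, then $w_kF_k$ meets $D_j$, so $\sigma_jw_kF_k\in\mathcal F$. But $\sigma_jw_kp_k$ is closer to $q$ than $w_kp_k$ is, contradicting the choice of $w_k$. Hence $w_kp_k\in Q$.

By local finiteness of the tiling, $w_k$ equals a fixed element $w$ along a subsequence. The distinct circles $wF_k\in\mathcal F$ then converge to $wF_\infty$.
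\end{proof}

\paragraph{Gates.}
For $x\in\RR$, let $D_x^+$ and $D_x^-$ be the open unit disks centered at $x+i/2$ and $x-2i$. Let $E_x$ be the open disk of radius $3/4$, and $B_x$ the closed disk of radius $5/4$, both centered at $x-3i/4$. The circle $C_x'=\partial E_x$ is orthogonal to both $\partial D_x^\pm$, and is tangent to $C$ at $x$; see Figure~\ref{fig: gate}.

A necklace has a \emph{gate} at $x$ if it contains both $D_x^+$ and $D_x^-$, and none of its disks meets $B_x$ except these two and possibly $E_x$. The gate is \emph{crossing} if $E_x$ belongs to the necklace. A necklace is \emph{adapted}, with gates at $x_1,\dots,x_m$, if each of its disks that meets $C$ is either centered on $C$ or equal to some $D_{x_j}^+$.

\begin{figure}[htp]
\centering
\begin{tikzpicture}[scale=1.05]
\fill[gray!20] (0,0.5) circle (1);
\fill[gray!20] (0,-2) circle (1);
\draw[red] (-2,0)--(2,0) node[right]{$C$};
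\draw[red] (0,-0.5) circle (1);
\draw[red] (0,-0.8) circle (0.8);
\draw[blue,dashed] (0,-0.75) circle (0.75);
\fill (0,0) circle (1.3pt) node[above]{$x$};
\node at (0,1.05) {$D_x^+$};
\node at (0,-2.35) {$D_x^-$};
\node at (0,-0.75) {$E_x$};
\begin{scope}[shift={(6,-0.75)}]
\draw[thick] (0,0)--(3,0)--(3,1.2)--(-1.2,1.2)--(-1.2,-1.2)--(0,-1.2)--cycle;
\draw[red] (-2,0)--(3.6,0) node[right]{$C$};
\fill (-1.2,0) circle (1.5pt) node[above left]{gate};
\node[below] at (1.6,0) {mirrors};
\end{scope}
\end{tikzpicture}
\caption{Left: a gate, with $C$, $C_{x,1}$, $C_{x,2}$ solid and their limit $C_x'$ dashed. Right: the polygon for Theorem~\ref{thm: large}(3).}
\label{fig: gate}
\end{figure}

Let $\tau_\pm$ be the reflections in $\partial D_x^\pm$. Applying them alternately, define
\[
C_{x,0}=C,\quad C_{x,1}=\tau_+C_{x,0},\quad C_{x,2}=\tau_-C_{x,1},\quad C_{x,3}=\tau_+C_{x,2},\quad\dots
\]

\begin{lm}\label{lm: gate}
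We have $C_{x,k}\subset B_x-E_x$ for all $k\ge1$, and $C_{x,k}\to C'_x$. The map $\tau_-\tau_+$ is hyperbolic, with repelling fixed point $x\in D_x^+$ and attracting fixed point $x-3i/2\in D_x^-$.
\end{lm}
\begin{proof}
Use the coordinate $\zeta=-i(z-x+3i/4)$. Then $D_x^\pm$ is centered at $\pm5/4$, the disks $E_x$ and $B_x$ are centered at $0$, and $C$ is the line $\re\zeta=3/4$. For real $\zeta$,
\[
\tau_\pm(\zeta)=\pm\frac54+\frac1{\zeta\mp5/4}.
\]
Both reflections exchange $3/4$ and $-3/4$, and $\tau_-\tau_+$ maps the complement of $D_x^+$ into $D_x^-$. This gives the last assertion.

For $k\ge1$, the circle $C_{x,k}$ is orthogonal to the real $\zeta$-axis. By induction, it meets that axis at $(-1)^k\cdot\frac34$ and $(-1)^{k+1}s_k$, where
\[
s_1=\frac54,\qquad s_{k+1}=\frac54-\frac1{s_k+5/4}.
\]
The sequence $s_k$ decreases to $3/4$, and the remaining assertions follow.
\end{proof}

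Given an adapted necklace, let $I$ be the set of its disks centered on $C$. Let $W_I$ be the group generated by the corresponding reflections; it preserves $C$. Write $\Lambda_I$ for its limit set, which may be empty.

\begin{thm}\label{thm: adapted}
For an adapted necklace with gates at $x_1,\dots,x_m$, we have
\begin{equation}\label{eq: slice}
C\cap\Lambda=\Lambda_I\cup W_I\cdot\{x_1,\dots,x_m\}.
\end{equation}
Suppose further that $|C\cap\Lambda|>2$ and that some gate is crossing. Then the plane $P$ determined by $C$ is wild, the orbit $\Gamma C$ is discrete, and $\overline P$ is the union of $P$ and finitely many properly immersed planes with cyclic fundamental group.
\end{thm}
\begin{proof}
Let $x$ be a gate and let $k\ge1$. By Lemma~\ref{lm: gate}, the circles $C_{x,k}$ and $C'_x$ meet no disk of the necklace other than $D_x^\pm$. We use this repeatedly.

Each gate is the fixed point of a hyperbolic element of $W$, so the right side of \eqref{eq: slice} is contained in the left. Conversely, let $p\in C\cap\Lambda$ with $p\notin\Lambda_I$. The complement of the disks in $I$ is a fundamental domain for $W_I$ on $\hat\CC-\Lambda_I$, so we may assume that $p$ lies in none of them. By \eqref{eq: cover}, we then have $p\in D_x^+$ for some gate $x$.

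The point $\tau_+p\in C_{x,1}\cap\Lambda$ is not in $D_x^+$, so by \eqref{eq: cover} it lies in $D_x^-$. Likewise $\tau_-\tau_+p\in C_{x,2}\cap\Lambda$ lies in $D_x^+$. Inductively, $(\tau_-\tau_+)^kp\in D_x^+$ for all $k\ge0$. Hence $p$ is the repelling fixed point $x$, which proves \eqref{eq: slice}. The same argument, applied to the circle $C'_x$ fixed by both reflections, gives
\begin{equation}\label{eq: two}
C'_x\cap\Lambda=\{x,\ x-3i/2\}.
\end{equation}

Next, the family
\[
\mathcal F=\{C\}\cup\{C_{x_j,k}:\ 1\le j\le m,\ k\ge1\}
\]
is stable. Indeed, reflection in a disk that meets $C$ either fixes $C$ or sends it to some $C_{x_j,1}$. For $k\ge1$, the reflections $\tau_\pm$ send $C_{x,k}$ to $C_{x,k-1}$ and $C_{x,k+1}$, in some order. The accumulation points of $\mathcal F$ are the circles $C'_{x_j}$. By Lemma~\ref{lm: fold}, all accumulation points of $\Gamma C$ therefore lie in $\bigcup_jWC'_{x_j}$. This is a union of finitely many $\Gamma$-orbits.

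Each singleton $\{C'_x\}$ is also stable, so $WC'_x$ has no accumulation points. The corresponding planes in $M$ are thus properly immersed. By \eqref{eq: two}, their fundamental groups are cyclic.

Now assume $|C\cap\Lambda|>2$. By \eqref{eq: two}, none of the circles in $WC'_x$ lies in $\Gamma C$, so $\Gamma C$ is discrete. The planes meeting a compact subset of $\HH^3$ form a compact family, so the preimage of $\overline P$ is the union of the planes spanned by circles in $\overline{\Gamma C}$. This gives the stated description of $\overline P$. In particular, $\overline P$ has measure zero.

Finally, let $x$ be a crossing gate. Then $\Lambda$ is invariant under reflection in $C'_x$ and is not contained in $C'_x$, so $C'_x\in\mathcal C^*$. The element $\eta=(\tau_-\tau_+)^2$ lies in $\Gamma$, and
\[
\eta^kC=C_{x,4k}\to C'_x.
\]
Since $\mathcal C^*$ is open and $\Gamma$-invariant, we get $C\in\mathcal C^*$. Also, $\Gamma C$ is not closed in $\mathcal C^*$. The curve $\Lambda$ is not a circle, because it differs from $C$ and meets $C$ in at least three points. Thus $P^*$ is nonempty, and it is not closed by Lemma~\ref{lm: basic}(b). It is not dense, since $\overline P$ has measure zero.
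\end{proof}

\paragraph{Necklaces from polygons.}
Let $\Pi\subset\CC$ be a simple closed polygon whose interior angles lie in $[\pi/2,3\pi/2]$, and whose nonadjacent sides are more than $2$ apart. Subdivide its sides into \emph{edges} with lengths in $(2,5/2]$. Note that any segment of length at least $10$ can be cut into equal edges of this kind. Center a unit disk at each vertex of the subdivision. At the midpoint of each edge of length $d$, center a disk of radius $\sqrt{d^2/4-1}\le3/4$.

\begin{lm}\label{lm: polygon}
These disks form a necklace.
\end{lm}
\begin{proof}
Consecutive disks are orthogonal by the choice of radii. Disks on nonadjacent sides have disjoint closures, since all radii are at most $1$.

Along a single side, the unit disks have disjoint closures and reach no edge other than the adjacent ones. The closure of a smaller disk meets the side only in the interior of its own edge. So nonconsecutive disks on one side have disjoint closures.

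It remains to consider disks of radii $r,r'$ on adjacent sides, centered at distances $u,u'>0$ from the common corner. We have $u^2\ge1+r^2$ and $u'^2\ge1+r'^2$, and the squared distance between the centers is at least $u^2+u'^2$. If $rr'<1$, this exceeds $(r+r')^2$. If $r=r'=1$, then $u,u'>2$, and the same conclusion holds.
\end{proof}

Suppose the segment $[x-2i,\,x+i/2]$ is an edge in a vertical side of $\Pi$. Then $D_x^-$, $E_x$ and $D_x^+$ are consecutive disks of the necklace. All other disks on that side avoid the strip
\[
\Sigma=\{-2\le\im z\le1/2\},
\]
which contains both $\RR$ and $B_x$. If the other sides are far from $x$, we obtain a crossing gate at $x$.

\begin{proof}[Proof of Theorem~\ref{thm: large}]
By Theorem~\ref{thm: adapted}, it suffices to construct adapted necklaces that have a crossing gate and for which the set \eqref{eq: slice} is as required. Whenever no subdivision is specified below, we choose one arbitrarily.

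(1) First suppose $n$ is even. Let $\Pi_n$ be the boundary of the comb
\[
\bigl([0,200(n-1)]\times[20,40]\bigr)\ \cup\ \bigcup_{j=0}^{n/2-1}\bigl([400j,400j+200]\times[-20,20]\bigr).
\]
This polygon meets $\Sigma$ in exactly $n$ vertical sides. Place a crossing gate on each of them. The resulting necklace is adapted and $I=\emptyset$, so $|C\cap\Lambda|=n$.

Now suppose $n$ is odd. Start with $\Pi_{n-1}$ and its $n-1$ gates, and set $x=100$. Cut a V-shaped notch with sides of slope $\pm1$ downward from the top side, with tip at $x+i/2$. Cut another upward from the bottom of the first tooth, with tip at $x-2i$. The two notches are $5/2$ apart, so Lemma~\ref{lm: polygon} still applies. The disks at the tips are $D_x^\pm$.

Any other disk on a notch is centered at some distance $u>0$ from the tip, and has radius $r<u/\sqrt2$. Indeed, either $r^2=u^2-1$ and $u\le5/4$, or $r\le1$ and $u>2$. Such a disk avoids $\Sigma$. We thus obtain one more gate, which is not crossing, and $|C\cap\Lambda|=n$.

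(2) Take $\Pi_4$, and place crossing gates on two of its vertical sides that meet $\RR$. Subdivide the other two so that their points on $\RR$ are vertices. The necklace is adapted, and $I$ consists of two disjoint unit disks. So $W_I$ is infinite dihedral, and the set \eqref{eq: slice} is countably infinite.

(3) Let $T\ge20$ be a multiple of $5/2$, and let $\Pi$ be the hexagon with corners
\[
0,\quad T,\quad T+20i,\quad-20+20i,\quad-20-20i,\quad-20i.
\]
Cut the side $[0,T]$ into edges of length $5/2$, and place a crossing gate at $x=-20$. On the vertical sides issuing from $0$ and $T$, only the corner disks meet $\RR$. So the necklace is adapted, and $I$ consists of the disks along $[0,T]$.

The group $\Gamma\cap W_I$ preserves $C$. It is a nonelementary, convex cocompact Fuchsian group of the second kind, so its limit set $\Lambda_I\subset C\cap\Lambda$ is a uniformly perfect Cantor set. By Proposition~\ref{prop: dimension}, $\dim\Lambda_I>s$ once $T$ is large.
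\end{proof}

\section{Computations}\label{sec: computations}
In this section we prove the two estimates used above.

\paragraph{Angles on a quasicircle.}
Let $\rho(z)|dz|$ be the complete metric of curvature $-1$ on $\CC-\{0,1\}$, and let $d_\rho$ be its distance function. We use two classical results.

By Teichm\"uller's theorem \cite[Ch.~III]{Ahl}, a $K$-quasiconformal homeomorphism $f$ of $\hat\CC$ that fixes $0$, $1$ and $\infty$ satisfies $d_\rho(z,f(z))\le\log K$ for all $z\in\CC-\{0,1\}$. By the theorem of Hempel and Jenkins \cite{Hem,Jen},
\begin{equation}\label{eq: hempel}
\rho(z)\ge\frac1{|z|\,\bigl(|\log|z||+c_0\bigr)},\qquad c_0=\frac1{\rho(-1)}=4.3768\ldots
\end{equation}

\begin{prop}\label{prop: angle}
Let $J$ be a $\sqrt2$-quasicircle through $0$ and $\infty$. Suppose $w$ and $w'$ lie on different components of $J-\{0,\infty\}$, and $|w|=|w'|$. Then $w$ and $w'$ subtend an angle greater than $\pi/2$ at the origin.
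\end{prop}
\begin{proof}
We may assume that $w=1$, and that $J=f(\RR\cup\{\infty\})$ for a $\sqrt2$-quasiconformal map $f$ fixing $0$, $1$ and $\infty$. Then $w'=f(x)$ for some $x<0$, and $d_\rho(x,w')\le\log\sqrt2$.

Suppose $w'=e^{i\beta}$ with $|\beta|\le\pi/2$. Write a path from $w'$ to $x$ in $\CC-\{0,1\}$ as $e^{u+iv}$, starting at $(u,v)=(0,\beta)$. It ends with $v$ an odd multiple of $\pi$. By \eqref{eq: hempel}, its length is at least
\[
\int\frac{\sqrt{du^2+dv^2}}{|u|+c_0}.
\]
This integral is the hyperbolic length of the path $(v-\beta)+i(|u|+c_0)$ in $\UU$. That path starts at $ic_0$ and reaches one of the lines $\re z=\pm\pi/2$. Since $c_0<\pi\sqrt2=4.4428\ldots$, we obtain
\[
\sinh d_\rho(x,w')\ge\frac{\pi}{2c_0}>\frac1{2\sqrt2}=\sinh\log\sqrt2,
\]
a contradiction.
\end{proof}

\paragraph{A long chain of mirrors.}
Let $S$ be a nonelementary convex cocompact hyperbolic surface. Let $\delta$ be the Hausdorff dimension of its limit set, and $\lambda_0$ the bottom of the $L^2$-spectrum of its Laplacian. By the theorems of Elstrodt, Patterson and Sullivan (see \cite{Sul1,Sul2}), $\lambda_0=\delta(1-\delta)$ if $\delta\ge1/2$, and $\lambda_0=1/4$ otherwise.

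\begin{prop}\label{prop: dimension}
For the necklace in the proof of Theorem~\ref{thm: large}(3), we have $\dim\Lambda_I\to1$ as $T\to\infty$.
\end{prop}
\begin{proof}
The group $W_I$ acts on $\UU$ with fundamental polygon $R=\UU-\bigcup_{D\in I}D$. Fix a Lipschitz function $\psi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1/4]$ and $0$ on $[1/2,\infty)$. For $z\in R$, set
\[
f(z)=\psi\bigl(|z-T/2|/T\bigr).
\]
The disks in $I$ cover $[0,T]$, so $f$ has compact support in $R$. Extending it by reflection gives a compactly supported Lipschitz function on $S=(\Gamma\cap W_I)\backslash\UU$. The Rayleigh quotient of this extension equals that of $f$ on $R$.

The Dirichlet integral is conformally invariant, and in particular scale invariant. So $\int_R|\nabla f|^2\le c$ for a constant $c$ independent of $T$. On the other hand, $f=1$ on the rectangle
\[
\{|\re z-T/2|\le T/8,\ 1\le\im z\le2\}\subset R,
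\]
which has hyperbolic area $T/8$. Therefore $\lambda_0\le8c/T$. For large $T$, it follows that $\delta=\dim\Lambda_I$ exceeds $1/2$ and that $1-\delta\le16c/T$.
\end{proof}

\appendix
\section{Appendix: Slices have dimension less than one}
We include the standard rescaling argument showing that the range of $s$ in Theorem~\ref{thm: large} is optimal.

\begin{prop}
Suppose the limit set $\Lambda$ of a quasifuchsian group $\Gamma$ is not a circle. Then $\dim(C\cap\Lambda)<1$ for every circle $C$.
\end{prop}
\begin{proof}
By Lemma~\ref{lm: basic}(a), we may assume that $C=\RR\cup\{\infty\}$ and $\infty\notin\Lambda$. Call a subset of $\RR$ \emph{porous} if, for some $\epsilon>0$, every interval $J$ contains a subinterval of length $\epsilon|J|$ disjoint from it. A porous set has dimension less than $1$, so it suffices to show that $C\cap\Lambda$ is porous.

If it is not, there are intervals $J_k$ with end points in $\Lambda$ such that $\Lambda\cap J_k$ is $|J_k|/k$-dense in $J_k$. Let $g_k$ be a real affine map taking $[-1,1]$ to $J_k$. Fix a point $o$ on the geodesic from $-1$ to $1$. Then $g_ko\in\hull(\Lambda)$. Since $\core(M)$ is compact, there are $\gamma_k\in\Gamma$ such that $\gamma_kg_k$ converges, along a subsequence, to some $g\in G$. It follows that $g([-1,1])\subset\Lambda$, contrary to Lemma~\ref{lm: basic}(a).
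\end{proof}

\end{document}
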